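\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\H{{\mathbb H}}
\def\P{{\cal P}}
\def\M{{\cal M}}
\def\tr{\operatorname{tr}}
\def\length{\operatorname{length}}
\def\twist{\operatorname{twist}}

\begin{document}
\title{A Short Proof of Bowen's Weak Forms of the Ehrenpreis and
Surface Subgroup Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short proof of two theorems of Lewis Bowen.
\begin{enumerate}
\item Any two closed hyperbolic surfaces have covers built from pants with
cuff lengths near $L$ and twists of order $e^{-L/4}$, with corresponding
twists agreeing to within $\epsilon e^{-L/4}$. These covers have bounded
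injectivity radius and are nearly isometric.
\item Every closed hyperbolic $3$-manifold receives a $\pi_1$-injective
surface built from such pants, bent by at most $\epsilon e^{-L/4}$ at each cuff.
\end{enumerate}
Mixing takes the place of Ratner's theorem, and one $2\times2$ matrix takes the
place of the main hexagon estimates. The original hypotheses on
commensurability and on totally geodesic surfaces are not needed.
\end{abstract}
\noindent{\bf MSC}: 57M50, 30F60, 37A17\\
\noindent{\bf Keywords}: Ehrenpreis conjecture, surface subgroup, horocyclic flow.

\section{Introduction}

\subsection{The Ehrenpreis Conjecture}

Ehrenpreis \cite{Ehr} asked whether two closed hyperbolic surfaces always have
finite covers that are nearly isometric. Kahn and Markovic \cite{KM2} showed
that they do; see \cite{Luo} for an effective version. Earlier, Bowen
\cite{Bo1} had built infinite covers of this kind, with very fine control of
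their Fenchel--Nielsen coordinates. His construction is our subject.

A \emph{labeled pants decomposition} $\P$ of an oriented surface divides it into
embedded pairs of pants $H$. The boundary curves, or \emph{cuffs}, of $H$ are
numbered $\partial_1H,\partial_2H,\partial_3H$, and each cuff must get the same
number from both sides. Cuffs carry arbitrary orientations. Twists are defined
in section \ref{sec:pants}.

\begin{thm}[Main theorem: Ehrenpreis case]\label{thm:E}
For closed hyperbolic surfaces $S_1,S_2$ and $\epsilon>0$ there are constants
$\hat T,L_0$ with the following property. For each $L>L_0$ one can find locally
isometric covers $\tilde S_i\to S_i$, labeled pants decompositions $\P_i$ of
$\tilde S_i$, and a homeomorphism $h:\tilde S_1\to\tilde S_2$ carrying $\P_1$ to
$\P_2$ with its labels and orientations, such that each cuff $\gamma$ of $\P_1$
satisfies
\begin{align*}
|\length(\gamma)-L|,\ |\length(h\gamma)-L|&\le\epsilon,\\
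|\twist(\gamma)|,\ |\twist(h\gamma)|&\le\hat Te^{-L/4},\\
|\twist(\gamma)-\twist(h\gamma)|&\le\epsilon e^{-L/4}.
\end{align*}
\end{thm}

\begin{remark}
In \cite{Bo1} the surfaces are assumed incommensurable. In
\cite[Corollary 5.5]{Bo2} Bowen obtains the stronger bound $\hat T=\epsilon$ for
surfaces whose commensurators preserve orientation. Both proofs use Ratner's
theorems.
\end{remark}

\begin{thm}\label{thm:BL}
For each $\epsilon_0>0$ there is $\epsilon>0$ such that, once $L$ is large, any two
surfaces as in the conclusion of theorem \ref{thm:E} are
$(1+\epsilon_0)$ bi-Lipschitz homeomorphic.
\end{thm}

\begin{cor}\label{cor:weak}
For each $\epsilon_0>0$, any two closed hyperbolic surfaces have
$(1+\epsilon_0)$ bi-Lipschitz homeomorphic covers whose injectivity radius is
bounded above.
\end{cor}

\subsection{The Surface Subgroup Conjecture}

Kahn and Markovic \cite{KM1} also proved that every closed hyperbolic
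$3$-manifold receives a $\pi_1$-injective closed surface of genus at least two.
Their method needs exponential mixing and produces twists near $1$. Bowen's
surface is not closed, but its twists are exponentially small.

\begin{thm}[Main theorem: surface subgroup case]\label{thm:S}
For a closed hyperbolic $3$-manifold $\M$ and $\epsilon>0$ there are constants
$\hat T,L_0$ with the following property. For each $L>L_0$ one can find a surface
$S$ without boundary, a labeled pants decomposition of $S$, and a map
$j:S\to\M$ such that each cuff $\gamma$ satisfies
\[
|\length_j(\gamma)-L|\le\epsilon,\qquad
|\twist_j(\gamma)|\le\hat Te^{-L/4},\qquad
|\Im\twist_j(\gamma)|\le\epsilon e^{-L/4}.
\]
\end{thm}

In \cite{Bo1} it is assumed that $\M$ contains no closed immersed totally
geodesic surface.

\begin{thm}\label{thm:inc}
In theorem \ref{thm:S} one can take $j$ to be a $\pi_1$-injective immersion whose
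induced metric is complete and has injectivity radius bounded above.
\end{thm}

\subsection{A word on the proof and organization of the paper}

We keep the plan of \cite{Bo1}. Pants are attached one at a time. Each new
generator is found by pushing an isometry into the lattice along a horocycle,
and its length error is chosen to offset the previous one. Bowen needs
\emph{every} horocycle orbit to be dense. This is why he uses Ratner's theorem
\cite{Rat} and excludes the exceptional lattices. The new point is that the
construction has a spare parameter which does not affect the twist. Using it, we
need only \emph{one} dense orbit, and mixing supplies that.

Part \ref{part:back} sets up coordinates and proves the dynamical statement.
Part \ref{part:iso} contains the construction and the proof of theorem
\ref{thm:E}. Part \ref{part:bl} proves a single deformation theorem, from which
the remaining results follow. It replaces both the explicit bi-Lipschitz maps and
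the case analysis for incompressibility in \cite{Bo1}. It adds up small
translations along a geodesic, an idea found in \cite{EM}, \cite{Sar} and
\cite[Appendix A]{KW}, and then smooths by the usual device of averaging.

Apart from textbook hyperbolic geometry, the only result we quote is the mixing
theorem stated in section \ref{sec:horo}.

\part{Background and Notation}\label{part:back}

\section{Notation and Groups of Isometries}

We assume that $\epsilon\le1$, that $L$ is large and, after passing to double
covers, that all manifolds are oriented. Constants in $O(\cdot)$ are universal. A
term $o(1)$ tends to zero as $L\to\infty$ with the lattice and $\epsilon$ fixed,
uniformly in everything else. Put
\begin{gather*}
a(z)=\begin{bmatrix}e^{z/2}&0\\0&e^{-z/2}\end{bmatrix},\qquad
b(z)=\begin{bmatrix}\cosh\frac z2&\sinh\frac z2\\
\sinh\frac z2&\cosh\frac z2\end{bmatrix},\qquad
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\\
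u(z)=\begin{bmatrix}1&z\\0&1\end{bmatrix},\qquad
v(z)=\begin{bmatrix}1&0\\z&1\end{bmatrix}.
\end{gather*}
Conjugation by $a(s)$ sends $u(z)$ to $u(e^sz)$ and $v(z)$ to $v(e^{-s}z)$.
Conjugation by $J$ inverts $a(z)$ and $b(z)$.

Let $o=(0,1)\in\H^2\subset\H^3$ in the upper half space model. We view
$E\in PSL_2(\C)$ as a frame at $Eo$. Right multiplication by $a(z)$ or $b(z)$
moves it a complex distance $z$ along its first or second vector. Right
multiplication by $J$ reverses both vectors. In $\H^2$ the second vector points
to the right of the first.

To treat both main theorems together, let $\K$ be $\C$ or $\R\times\R$, and let
$G$ be $PSL_2(\C)$ or $PSL_2(\R)\times PSL_2(\R)$ accordingly. In the second case
all formulas are read coordinatewise, $\R\subset\K$ is the diagonal, and we set
\[
|(z_1,z_2)|=\max(|z_1|,|z_2|),\qquad \Im(z_1,z_2)=z_1-z_2 .
\]
Let $\Gamma<G$ be $\pi_1(\M)$ in the first case and $\pi_1(S_1)\times\pi_1(S_2)$
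in the second. Then $X=\Gamma\backslash G$ is compact.

\section{Nearly Symmetric Right-Angled Hexagons}

Take a right-angled hexagon in $\H^2$ with alternate sides
$\ell_1/2,\ell_2/2,\ell_3/2$, and let $\sigma_k$ be the side opposite $\ell_k/2$.
Write $c_k=\cosh(\ell_k/2)$ and $s_k=\sinh(\ell_k/2)$. The law of cosines
\cite[\S2.4]{Bus} and a walk around the boundary give
\begin{gather}
s_1s_2\cosh\sigma_3=c_1c_2+c_3,\label{eq:cos}\\
a(\ell_1/2)\,b(\sigma_3)J\;a(\ell_2/2)\,b(\sigma_1)J\;a(\ell_3/2)\,b(\sigma_2)J=1
\quad\text{in }PSL_2,\label{eq:hex}
\end{gather}
and likewise after any permutation of the indices. Equation \eqref{eq:cos} says
that $2s_1s_2\sinh^2(\sigma_3/2)=c_3+\cosh\frac{\ell_1-\ell_2}2$. So $\sigma_3$
extends holomorphically to the polydisk $|\ell_k-L|<2$, where
\begin{equation}\label{eq:sigma}
\sigma_3=2e^{(\ell_3-\ell_1-\ell_2)/4}\big(1+O(e^{-L/2})\big).
\end{equation}
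The same goes for $\sigma_1$ and $\sigma_2$. By analytic continuation,
\eqref{eq:cos} and \eqref{eq:hex} hold on the whole polydisk. By Cauchy's
estimate, $\sigma_k$ varies by $O(\epsilon e^{-L/4})$ on the smaller polydisk
$|\ell_k-L|\le\epsilon$.

\section{Labeled Pants Decompositions}\label{sec:pants}

In a hyperbolic pair of pants, the shortest arcs between distinct cuffs are the
\emph{seams}, and their endpoints are the \emph{feet}. Let
$\gamma=\partial_kH_1=\partial_kH_2$, with $H_1$ on the left. Then
$\twist(\gamma)$ is the signed distance along $\gamma$, taken of least absolute
value, from the seam of $H_1$ that meets $\partial_{k+1}H_1$ to the corresponding
seam of $H_2$. For a $\pi_1$-injective map $j$ to a hyperbolic $3$-manifold,
$\length_j(\gamma)$ is the complex translation length. To define
$\twist_j(\gamma)$, straighten the cuffs, take the shortest arcs between them,
and measure the complex distance along $\gamma$ from the arc arriving from $H_1$
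to the arc leaving into $H_2$. These are the conventions of \cite{Bo1}.

We next recall how such numbers determine a representation; compare
\cite{Kou,Tan}. Let $S$ be a topological surface with a labeled pants
decomposition. Cut each pair of pants into two hexagons along three seams. Thicken
each cuff to an annulus, and cut it into two rectangles along two \emph{rungs}
that join the feet of corresponding seams. This makes $S$ a cell complex.

Give each cuff $\gamma$ \emph{parameters} $\ell_\gamma,\tau_\gamma\in\K$ with
$|\ell_\gamma-L|\le1$. Each seam then has a length $\sigma$, given by
\eqref{eq:cos} and \eqref{eq:sigma}. Assign an element of $G$ to each edge:
\begin{itemize}
\item $a(\ell_\gamma/2)$ to a half of $\gamma$, traversed with its hexagon on the right;
\item the involution $b(\sigma)J$ to a seam, in either direction;
\item the involution $Ja(\tau_\gamma)$ to a rung across $\gamma$, in either direction.
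\end{itemize}
The product around a hexagon is $1$ by \eqref{eq:hex}. The product around a
rectangle is $(a(\ell_\gamma/2)Ja(\tau_\gamma))^2=1$. So the vertices $p$ of the
universal cover receive frames $E_p\in G$, with $E_q=E_pm$ whenever the edge from
$p$ to $q$ carries $m$. One frame may be chosen freely, and it determines the
rest. The \emph{holonomy} $\rho:\pi_1(S)\to G$ is defined by $E_{gp}=\rho(g)E_p$.

Let $p$ be the foot on $\partial_1H$ of the seam to $\partial_2H$, and write
$\ell_k$ for the length parameter of $\partial_kH$. The loops at $p$ around these
two cuffs generate $\pi_1(H)$. Their holonomies are $E_pa(\ell_1)E_p^{-1}$ and
$E_pBE_p^{-1}$, where
\begin{equation}\label{eq:B}
B=B(\ell_1,\ell_2,\ell_3)=b(\sigma_3)a(-\ell_2)b(-\sigma_3)
=\begin{bmatrix}c_2-s_2\cosh\sigma_3&s_2\sinh\sigma_3\\
-s_2\sinh\sigma_3&c_2+s_2\cosh\sigma_3\end{bmatrix}.
\end{equation}
By \eqref{eq:cos},
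\begin{equation}\label{eq:traces}
\tr B=2c_2,\qquad \tr\big(a(\ell_1)B\big)=-2c_3 .
\end{equation}

Suppose now that the parameters are real and $|\tau_\gamma|\le1$. Gluing
hyperbolic pants with lengths $\ell_\gamma$ and twists $\tau_\gamma$ gives a
hyperbolic metric on $S$. It is complete because the seam lengths are bounded
below. At each foot, take the frame whose second vector points along the seam into
the pants. These frames obey the three rules above. Hence, with the free frame
chosen in $PSL_2(\R)$, the holonomy $\rho$ is faithful and this surface is
$\H^2/\rho(\pi_1(S))$. Call a lift of a cuff to $\H^2$ a \emph{line}.

\begin{lem}\label{lem:lines}
For real parameters the following hold.
\begin{enumerate}
\item If lines $c,c'$ are joined by a seam with foot $p\in c$, then
$e^{d(z,p)-L/4}=O(\sinh d(z,c'))$ for all $z\in c$.
\item If two boundary lines $c,c'$ of a lifted pair of pants are not joined by a
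seam, then $d(c,c')\ge L/4-O(1)$.
\item Every point of $\H^2$ is within distance $2$ of a line.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from \eqref{eq:sigma} and the trirectangle formula
$\sinh d(z,c')=\sinh\sigma\cosh d(z,p)$ \cite[\S2.3]{Bus}.

In the second, no hexagon meets both lines. So the shortest segment from $c$ to
$c'$ leaves the union of the hexagons that meet $c$. It does so through the seam
opposite $c$ in one of them. An endpoint $z$ of that seam lies on a line joined to
$c$ by another seam, at distance $L/2+O(1)$ from the latter. The first statement
gives $d(z,c)\ge L/4-O(1)$, and seams have length less than $1$.

For the third, a right-angled hexagon has area $\pi$, which is less than the area
of a disk of radius $1$. So each point is within $1$ of a line or a seam.
\end{proof}

\section{The Horocyclic Flow}\label{sec:horo}

\begin{thm}[Howe--Moore \cite{HM}]
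Let $\Lambda$ be a lattice in $G_0=PSL_2(\R)$ or $PSL_2(\C)$, and let $\mu$ be the
invariant probability measure on $\Lambda\backslash G_0$. For measurable sets
$U,V$, we have $\mu(Ug\cap V)\to\mu(U)\mu(V)$ as $g$ leaves every compact subset of
$G_0$.
\end{thm}

A product of two mixing flows is mixing. So in both of our cases the flows $a(s)$
and $u(s)$, $s\in\R$, are mixing on $X$.

Give $X$ the metric induced by a left-invariant Riemannian metric on $G$. A set is
\emph{$\eta$-dense} if the open $\eta$-balls about its points cover $X$. The sets
\[
W_\delta=\{u(\alpha)a(\beta)v(\zeta):\ \alpha,\beta,\zeta\in\K,\
|\alpha|,|\beta|,|\zeta|<\delta\}
\]
are neighborhoods of $1$ in $G$. The next lemma is classical (for surfaces it is
due to Hedlund \cite{Hed}). We prove it by Margulis's thickening argument
\cite{Mar}.

\begin{lem}\label{lem:min}
For each $\eta>0$ there is $R$ such that $\{xu(t):t\in\K,\ |t|\le R\}$ is
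$\eta$-dense for every $x\in X$.
\end{lem}

\begin{proof}
Take $\delta<1$ so that $a(\beta)v(\zeta)$ moves points less than $\eta/2$ when
$|\beta|,|\zeta|<\delta$. By compactness there are finitely many nonempty open
sets such that each set $x'W_\delta$, and each $\eta/2$-ball, contains one of
them. So by mixing there is $s>0$ such that $x'W_\delta\,a(-s)$ is $\eta/2$-dense
for all $x'$. For $x'=xa(s)$ this set consists of points
$xu(e^s\alpha)a(\beta)v(e^{-s}\zeta)$. Thus $R=e^s$ works.
\end{proof}

The following proposition replaces Ratner's theorem.

\begin{pro}\label{pro:key}
There is $R=R(\Gamma,\epsilon)$ such that for all $x,y\in X$ and all $\nu_0\in\K$
with $|\nu_0|\le1$ there are $t_1,t_2,\nu\in\K$ with
\[
xu(t_1)a(-\nu)=yv(t_2),\quad |t_1|,|t_2|\le R,\quad
|\Im(t_1-t_2)|\le\epsilon,\quad |\nu-\nu_0|\le\epsilon/8 .
\]
\end{pro}

\begin{proof}
Let $W=W_{\epsilon/8}$ contain the $\eta$-ball about $1$. The flow $u(T)$,
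$T\in\R$, is ergodic, so it has a dense orbit. Hence for some $R_1$ the open set
\[
U=\big\{z\in X:\ \{zu(T):T\in[-R_1,R_1]\}\text{ is $\eta$-dense}\big\}
\]
is nonempty. By lemma \ref{lem:min} there is $R_2$, independent of $x$, such that
$xu(t)\in U$ for some $t\in\K$ with $|t|\le R_2$. By the definition of $U$, every
point of $X$ lies in $xu(t+T)W$ for some real $T$ with $|T|\le R_1$. In
particular
\[
yv(t)a(\nu_0)=xu(t+T)\,u(\alpha)a(\beta)v(\zeta),\qquad
|\alpha|,|\beta|,|\zeta|<\epsilon/8 .
\]
Multiplying on the right by $v(-\zeta)a(-\nu_0)$ gives the required equation, with
\[
t_1=t+T+\alpha,\qquad t_2=t-e^{-\nu_0}\zeta,\qquad \nu=\nu_0-\beta .
\]
Since $T$ is real, $|\Im(t_1-t_2)|\le2(1+e)\epsilon/8\le\epsilon$. Take
$R=R_1+R_2+1$.
\end{proof}

\part{The Isometry Construction}\label{part:iso}

\section{Sketch}

Given a cuff and a foot on it, we look for a second cuff at distance about
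$2e^{-L/4}$. Place a segment of length $L$ in the ideal position. Its end frames
need not agree in $X$, so we slide them along their horospheres, by $t_1$ and
$t_2$, until they do. If the first cuff has axis $(0,\infty)$, the foot of the new
seam is read off from the ratio of the off-diagonal entries of the new generator.
It moves by about $\frac12(t_1-t_2)e^{-L/4}$. So only the difference $t_1-t_2$ has
to be nearly real, and proposition \ref{pro:key} provides exactly this.

\section{The Isometry Construction}

\begin{thm}\label{thm:iso}
There are $\hat T,L_0$, depending only on $\Gamma$ and $\epsilon$, with the
following property. Let $L>L_0$, $E\in G$ and $|\ell_1-L|\le\epsilon$. Then there
are $\ell_2,\ell_3,\tau\in\K$ such that
\begin{gather*}
E\,a(\tau)\,B(\ell_1,\ell_2,\ell_3)\,a(-\tau)\,E^{-1}\in\Gamma,\\
|\ell_2-L|,\,|\ell_3-L|\le\epsilon,\qquad
|\tau|\le\hat Te^{-L/4},\qquad |\Im\tau|\le\epsilon e^{-L/4}.
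\end{gather*}
\end{thm}

\begin{proof}
Put $\lambda=e^{L/4}$ and $D=a(-L/2)$. Apply proposition \ref{pro:key} to
\[
x=\Gamma EDu(\lambda),\qquad y=\Gamma ED^{-1}v(\lambda),\qquad
\nu_0=(L-\ell_1)/2 .
\]
With $P=\lambda+t_1$ and $Q=\lambda+t_2$, its conclusion says that
$EgE^{-1}\in\Gamma$, where
\[
g=D\,u(P)\,a(-\nu)\,v(-Q)\,D
=e^{\nu/2}\begin{bmatrix}(e^{-\nu}-PQ)\lambda^{-2}&P\\-Q&\lambda^2\end{bmatrix}.
\]

\emph{The lengths.} Since $(e^{-\nu}-PQ)\lambda^{-2}=-1+o(1)$,
\[
\tr g=e^{(L+\nu)/2}(1+o(1)),\qquad
\tr\big(a(\ell_1)g\big)=-e^{(\ell_1+\nu)/2}(1+o(1)).
\]
So there are $\ell_2=L+\nu+o(1)$ and $\ell_3=\ell_1+\nu+o(1)$ for which these
traces equal $2c_2$ and $-2c_3$. By the choice of $\nu_0$, both $|\ell_2-L|$ and
$|\ell_3-L|$ are at most $\epsilon/2+\epsilon/8+o(1)$, which is less than
$\epsilon$ for large $L$.

\emph{The twist.} Let
\[
\tau=\tfrac12\log(P/Q)=\tfrac12\big(t_1-t_2+o(1)\big)e^{-L/4}.
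\]
For large $L$ this satisfies both bounds, with $\hat T=R+1$.

It remains to see that $g'=a(-\tau)ga(\tau)$ equals $B$. By \eqref{eq:traces} we
have $\tr g'=\tr B$ and $\tr(a(\ell_1)g')=\tr(a(\ell_1)B)$, so $g'$ and $B$ have
the same diagonal. The off-diagonal entries of $g'$ are $w$ and $-w$, where
$w=e^{\nu/2}\sqrt{PQ}$. Comparing determinants with \eqref{eq:B} gives
$w=\pm s_2\sinh\sigma_3$. The sign is $+$, because by \eqref{eq:sigma} both $w$
and $s_2\sinh\sigma_3$ are $\lambda e^{\nu/2}(1+o(1))$.
\end{proof}

From now on $S$ is the surface obtained by gluing pants in the pattern of the
infinite trivalent tree, always joining cuffs with equal labels.

\begin{cor}\label{cor:tree}
For $L>L_0$ there are parameters on $S$, with holonomy in $\Gamma$, such that
\[
|\ell_\gamma-L|\le\epsilon,\qquad|\tau_\gamma|\le\hat Te^{-L/4},\qquad
|\Im\tau_\gamma|\le\epsilon e^{-L/4}\qquad\text{for every cuff }\gamma .
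\]
\end{cor}

\begin{proof}
The matrix $B$ is conjugate to $a(\ell_2)$. So a first use of theorem
\ref{thm:iso} gives $E$ and $\ell_1$ with $Ea(\ell_1)E^{-1}\in\Gamma$ and
$|\ell_1-L|\le\epsilon$. Apply the theorem again to this $E$ and $\ell_1$. Give one
pair of pants the lengths $\ell_1,\ell_2,\ell_3$ and the frame $E_p=Ea(\tau)$. Its
holonomy lies in $\Gamma$.

Now add the other pants one at a time. Let $H$ be attached along
$\gamma=\partial_kH$, and let $p\in\gamma$ be the foot of its seam to
$\partial_{k+1}H$. Let $q$ be the other end of the rung at $p$, and lift this rung
to the universal cover of the enlarged surface. The frame $E_q$ and the length
$\ell_\gamma$ are already determined, and $E_p=E_qJa(\tau_\gamma)$. Apply the
theorem with $E=E_qJ$ and $\ell_1=\ell_\gamma$. Set $\tau_\gamma=\tau$, and give
$\partial_{k+1}H,\partial_{k+2}H$ the lengths $\ell_2,\ell_3$. The fundamental
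group gains one generator, whose holonomy $E_pBE_p^{-1}$ lies in $\Gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:E}]
Take $\K=\R\times\R$, and enlarge $L_0$ so that $\hat Te^{-L/4}\le1$. The two
coordinates of the parameters in corollary \ref{cor:tree} define complete
hyperbolic metrics $\tilde S_1,\tilde S_2$ on $S$. The holonomy of $\tilde S_i$
lies in $\pi_1(S_i)$, so $\tilde S_i$ covers $S_i$. Let $h$ be the identity map of
$S$. The required inequalities are those of the corollary.
\end{proof}

\part{Bi-Lipschitz Maps and Incompressibility}\label{part:bl}

\section{The Deformation Theorem}

\begin{thm}\label{thm:def}
There is a universal constant $C$ such that the following holds for $L>C$ and
$\epsilon<1/C$. Let $(\ell,\tau)$ be real and $(\ell',\tau')$ complex parameters on
any labeled pants decomposition, with holonomies $\rho$ and $\rho'$. Suppose that
for all cuffs $\gamma$
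\[
|\ell_\gamma-L|,\,|\ell'_\gamma-L|\le\epsilon,\qquad|\tau_\gamma|\le1,\qquad
|\tau'_\gamma-\tau_\gamma|\le\epsilon e^{-L/4}.
\]
Then $\rho'=F\rho F^{-1}$ for a $(1+C\epsilon)$ bi-Lipschitz diffeomorphism $F$ of
$\H^3$. If $(\ell',\tau')$ and its frames are also real, then $F(\H^2)=\H^2$.
\end{thm}

For $x=ko$ with $k\in SL_2(\C)$, and a $2\times2$ matrix $g$, let $\|g\|_x$ be the
operator norm of $k^{-1}gk$. Since $\|k\|=\|k^{-1}\|=e^{d(o,x)/2}$, we have
$\|g\|_y\le e^{d(x,y)}\|g\|_x$. Therefore a translation $g$ by a complex distance
$\zeta$, with $|\zeta|\le1$, along an axis at distance $r$ from $x$ satisfies
\begin{equation}\label{eq:norm}
\|g-I\|_x\le|\zeta|e^r .
\end{equation}
In such estimates an element of $PSL_2(\C)$ is represented by its matrix nearest
to $I$.

\begin{proof}
We work in $\H^2$, with the lines and feet of the real structure $(\ell,\tau)$.

{\bf Step 1: local isometries.} Let $E_p,E'_p$ be the frames for the two sets of
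parameters, and put $\Phi_p=E'_pE_p^{-1}$. If the edge from $p$ to $q$ carries $m$
and $m'$, then $\Phi_p^{-1}\Phi_q=E_p\,m'm^{-1}E_p^{-1}$. For a seam this is a
translation along the seam by $O(\epsilon e^{-L/4})$. For a rung or a half-cuff it
is a translation along the line through $p$, by $O(\epsilon e^{-L/4})$ or
$O(\epsilon)$ respectively.

For $z$ on a line $c$, let $p(z)$ be the nearest foot on the left side of $c$ (the
later one, in a tie). Put $\Phi(z)=\Phi_{p(z)}$. For every foot $p$ on $c$,
\begin{equation}\label{eq:online}
\Phi_p^{-1}\Phi(z)\ \text{ is a translation along $c$ by }\
O\big(\epsilon e^{d(z,p)-L/4}\big).
\end{equation}
Indeed, $p$ is joined to $p(z)$ by at most one rung and $n\ge0$ half-cuffs, so the
translation is by $O(\epsilon e^{-L/4}+n\epsilon)$. If $c$ covers $\gamma$, then
$d(z,p)\ge n\ell_\gamma/2-\ell_\gamma/4-1$. Hence $n=O(e^{d(z,p)-L/4})$.

{\bf Step 2: $\Phi$ varies slowly.} We claim that if $z,z'$ lie on lines and
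$d(z,z')\le7$, then
\begin{equation}\label{eq:slow}
\|\Phi(z)^{-1}\Phi(z')-I\|_z=O(\epsilon).
\end{equation}
Note that the norms at all points of the segment $zz'$ are comparable. If $z,z'$
lie on one line, apply \eqref{eq:online} to the point $z'$ and the foot $p(z)$.

Otherwise the lines cut the segment into finitely many pieces. Let $yy'$ be one,
of length $t\le7$. By lemma \ref{lem:lines}(2), the lines through $y$ and $y'$ are
joined by a seam $pp'$. By lemma \ref{lem:lines}(1), both $e^{d(y,p)-L/4}$ and
$e^{d(y',p')-L/4}$ are $O(t)$. So each factor in
\[
\Phi(y)^{-1}\Phi(y')=\big(\Phi(y)^{-1}\Phi_p\big)\big(\Phi_p^{-1}\Phi_{p'}\big)
\big(\Phi_{p'}^{-1}\Phi(y')\big)
\]
is $I+O(\epsilon t)$. For the outer factors this follows from \eqref{eq:online}
and \eqref{eq:norm}. For the middle one it follows from \eqref{eq:norm} with
$r\le d(y,p)$. The lengths $t$ of the pieces sum to at most $7$, so multiplying
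these estimates proves \eqref{eq:slow}.

{\bf Step 3: averaging.} Almost every $y\in\H^2$ has a unique nearest point $z$ on
the union of the lines. Put $\Phi(y)=\Phi(z)$. By lemma \ref{lem:lines}(3) and
\eqref{eq:slow},
\[
\|\Phi(y_0)^{-1}\Phi(y)-I\|_{y_0}=O(\epsilon)\qquad\text{when } d(y_0,y)\le3 .
\]
Fix a smooth kernel $\chi(x,y)\ge0$ on $\H^2$ that depends only on $d(x,y)$,
vanishes for $d(x,y)\ge1$, and has integral $1$ in $y$. For $x$ within distance
$2$ of $y_0$, define
\[
\Psi(x)=\int_{\H^2}\chi(x,y)\,\Phi(y)\,dy ,
\]
with the signs of the matrices chosen so that $\Phi(y_0)^{-1}\Phi(y)$ is near $I$.
Since $\int\chi\,dy=1$ and $\int d_x\chi\,dy=0$, we get
$\Phi(y_0)^{-1}\Psi=I+O(\epsilon)$ and $\Phi(y_0)^{-1}d\Psi=O(\epsilon)$. A
different choice of $y_0$ can only change all signs in the integral at once. So
$\Psi$ is a well-defined smooth map from $\H^2$ to $PGL_2(\C)=PSL_2(\C)$, and
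\[
\|\Psi^{-1}d\Psi(\xi)\|_x=O(\epsilon)|\xi|\qquad\text{for }\xi\in T_x\H^2 .
\]
Since $\Phi_{gp}=\rho'(g)\Phi_p\rho(g)^{-1}$, we also have
$\Psi(\rho(g)x)=\rho'(g)\Psi(x)\rho(g)^{-1}$.

{\bf Step 4: the map.} Let $\pi:\H^3\to\H^2$ be the nearest point projection, and
set
\[
F(x)=\Psi(\pi x)\,x .
\]
Then $F\rho(g)=\rho'(g)F$. Let $\xi\in T_x\H^3$ and $r=d(x,\H^2)$, so that
$|d\pi(\xi)|\le|\xi|/\cosh r$. The matrix $K=\Psi^{-1}d\Psi(d\pi(\xi))$ satisfies
\[
\|K\|_x\le e^r\|K\|_{\pi x}=O(\epsilon)|\xi| .
\]
The isometry $\Psi(\pi x)^{-1}$ takes $dF(\xi)$ to
$\xi+\frac{d}{dt}\big|_{t=0}\exp(tK)x$, and the last vector has length
$O(\|K\|_x)$. Hence $|dF(\xi)|=(1+O(\epsilon))|\xi|$. So $F$ is a local
diffeomorphism, and the metric it pulls back is complete. It is therefore a
covering of $\H^3$, hence a diffeomorphism, and it is $(1+O(\epsilon))$
bi-Lipschitz.

In the real case $\Psi$ takes values in $PSL_2(\R)$. Then $F$ maps $\H^2$ into
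itself, and onto itself by the same covering argument.
\end{proof}

\section{Proofs of the Remaining Theorems}

Throughout, $L$ is so large that $\hat Te^{-L/4}\le1$.

\begin{proof}[Proof of theorem \ref{thm:BL} and corollary \ref{cor:weak}]
Apply theorem \ref{thm:def} to the lengths and twists of the two surfaces, with
$\epsilon<\min(1,\epsilon_0)/C$. The restriction of $F$ to $\H^2$ descends to the
required homeomorphism. By lemma \ref{lem:lines}(3), every point of $\tilde S_i$
lies on an essential loop of length at most $L+5$. This bounds the injectivity
radius.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:S} and \ref{thm:inc}]
We may assume $\epsilon<1/C$. Take $\K=\C$, and let $(\ell',\tau')$ be the
parameters of corollary \ref{cor:tree}, so that $\rho'$ takes values in
$\pi_1(\M)$. Apply theorem \ref{thm:def} with $\ell_\gamma=L$ and
$\tau_\gamma=\Re\tau'_\gamma$. The restriction of $F$ to $\H^2$ descends to an
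immersion $j:S\to\M$. It induces $\rho'=F\rho F^{-1}$, which is injective. The
induced metric is $2$ bi-Lipschitz to the hyperbolic one. So it is complete, and
its injectivity radius is bounded as above.

It remains to check that the parameters are the lengths and twists of $j$. The
frames $E'_p$ along a line differ by factors $a(\cdot)$ and $J$. So they lie along
the axis of the corresponding element of $\pi_1(\M)$, whose complex length is
$\ell'_\gamma$. Each seam carries $b(\sigma)J$, with $\Re\sigma>0$ by
\eqref{eq:sigma}. So the frames at its ends are joined by the common perpendicular
of two axes, which has length $O(e^{-L/4})$. This is the shortest arc between the
two cuffs. Indeed, the $2$ bi-Lipschitz map $F$ takes each line to within $O(1)$
of its axis, by the stability of quasi-geodesics. So by lemma \ref{lem:lines}(2),
arcs in the other homotopy classes in the pants have length at least $L/8-O(1)$.
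Finally, the rung carries $Ja(\tau'_\gamma)$. This says that the complex distance
along $\gamma$ from the arriving perpendicular to the departing one is
$\tau'_\gamma$. Thus $\length_j(\gamma)=\ell'_\gamma$ and
$\twist_j(\gamma)=\tau'_\gamma$, and corollary \ref{cor:tree} gives the bounds.
\end{proof}

\end{document}
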